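\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\KK}{\mathrm{K3}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\title[Symplectic manifolds in small projective spaces]{Irreducible symplectic manifolds in projective spaces of twice their dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the analogue for irreducible symplectic manifolds of Van de Ven's embedding problem for Abelian varieties, for all known deformation types. Such a manifold of dimension $2n\geq4$ can lie in $\P^{4n}$ only if it is a fourfold of generalized Kummer type and of degree $36$. There are two families of these polarized fourfolds, and the general member of each does embed into $\P^8$. Without assumption on the deformation type, every irreducible symplectic fourfold in $\P^8$ has degree $36$ and the Chern numbers of a generalized Kummer fourfold.
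\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Embeddings of small codimension}
Every projective manifold of dimension $m$ embeds into $\P^{2m+1}$, and it is a classical problem to find those that embed into $\P^{2m}$. For Abelian varieties the answer is due to Van de Ven \cite{VdV75}: only plane cubics and surfaces of degree ten in $\P^4$ can occur. These surfaces exist, as zero loci of sections of the Horrocks--Mumford bundle \cite{HM73}. The K3 surfaces in $\P^4$ are the quartics and the intersections of a quadric with a cubic. We study the same problem for the higher dimensional analogues of K3 surfaces.

An \emph{irreducible symplectic manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by an everywhere non-degenerate form. The group $H^2(X,\Z)$ carries the integral \emph{Beauville--Bogomolov form} $q$ of signature $(3,b_2-3)$ \cite{Bea83}.

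\begin{defi}[Known types, square and divisibility]
Let $X$ be an irreducible symplectic manifold of dimension $2n\geq4$ and $L$ a line bundle on $X$.
\begin{enumerate}
\item We say that $X$ is \emph{of known type} if it is a deformation of the Hilbert scheme $S^{[n]}$ of a K3 surface, of the generalized Kummer variety $K_n(A)$ of an Abelian surface, or of one of O'Grady's two manifolds. We denote these types by $\KK^{[n]}$, $\Kum_n$, $\OG_6$ and $\OG_{10}$.
\item The \emph{square} of $L$ is $q(L)$. Its \emph{divisibility} is the non-negative generator of the ideal $q\big(L,H^2(X,\Z)\big)\subset\Z$.
\end{enumerate}
\end{defi}

As $b_2(X)>1$, Barth's theorem \cite{Bar70} shows that $X\subset\P^N$ forces $N\geq4n-1$. Projective models of these manifolds have been studied intensively, see the survey \cite{Deb18}, but we know of no earlier classification in the two remaining cases $N=4n-1$ and $N=4n$.

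\subsection{Main results}
In dimension four we need no hypothesis on the deformation type.

\begin{thm}[Fourfolds in $\P^8$]\label{four}
Let $X\subset\P^8$ be an irreducible symplectic fourfold. Then the following holds.
\begin{enumerate}
\item\label{four1} The degree of $X$ is $36$, and its Chern numbers are $c_2^2=756$ and $c_4=108$. The pair $(b_2,b_3)$ is $(5,0)$, $(6,4)$ or $(7,8)$.
\item\label{four2} The fourfold $X$ is linearly normal and lies in no hyperplane.
\end{enumerate}
\end{thm}

These are the Chern numbers of the type $\Kum_2$, for which degree $36$ means square two. Among the known types this is the only possibility in any dimension.

\begin{thm}[Van de Ven theorem for the known types]\label{known}
Let $X$ be an irreducible symplectic manifold of known type and of dimension $2n\geq4$, and let $L$ be very ample on $X$. Unless $X$ is of type $\Kum_2$ and $q(L)=2$, the secant variety of $(X,L)$ has dimension $4n+1$, and no subsystem of $|L|$ embeds $X$ into $\P^{4n}$.
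\end{thm}

The exception really occurs, and it does so in two ways.

\begin{thm}[The two families in $\P^8$]\label{exist}
The polarized manifolds $(X,L)$ of type $\Kum_2$ with $q(L)=2$ form two irreducible four-dimensional families, of divisibility one and two. For the general member of either family, $|L|$ embeds $X$ into $\P^8$.
\end{thm}

Thus the smallest projective space containing a projective irreducible symplectic manifold of known type and of dimension $2n\geq4$ is $\P^{4n+1}$, except for two families of fourfolds, where it is $\P^8$. These fourfolds take the place of the Horrocks--Mumford surfaces. We do not treat hypothetical further deformation types of dimension at least six, and Theorem~\ref{four} determines invariants rather than the deformation type.

The closest earlier work is that of Agostini, Beri, Giovenzana and R\'ios Ortiz \cite{ABGR25}. They study two singular models in $\P^8$ of the generalized Kummer fourfold of a Jacobian, and they give projective models of the singular Kummer varieties of Jacobians in all dimensions. We obtain Theorem~\ref{exist} by smoothing the two fourfold models. The divisibility one case is essentially due to them, and we do not claim it as new. For divisibility two we have to prove that the second model is embedded scheme-theoretically along its singular locus. We include full proofs for both models.

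\subsection{Outline of the paper}
The obstruction to an embedding into $\P^{4n}$ is the double point number, which we recall in Section~\ref{methods}. By the Fujiki relations it depends only on the deformation type and on $q(L)$. We may therefore test it on any manifold of the same type with a line bundle of the same square, even one of another divisibility. Lemma~\ref{smoothing} allows us to use singular models for this test. This avoids computing the Chern numbers of the two infinite series.

Section~\ref{models} provides the singular models. In Section~\ref{proofs} we prove the main results. For fourfolds, the Hitchin--Sawon formula turns the double point formula into a Diophantine equation with a single admissible solution. Polarizations of square two on type $\KK^{[n]}$ need a separate argument, which uses the degenerations of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS}. The appendix contains an interpolation lemma and the Fujiki constants that we need.

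\subsection{Conventions}
We work over $\C$. For a very ample line bundle $L$ on a variety $X$ of dimension $m$, we denote by $\Sec(X,L)$ the secant variety of the embedding by $|L|$. By Terracini's lemma it has dimension $2m+1$ as soon as, in the embedding by some subsystem, the affine tangent spaces at two smooth points meet only in $0$.

For a K3 or Abelian surface $S$, the second cohomology of $S^{[n]}$ or $K_n(S)$ is an orthogonal sum $\mu\big(H^2(S,\Z)\big)\oplus\Z\xi$. Here $\mu$ is an isometric embedding, $2\xi$ is the class of the Hilbert--Chow divisor, and $q(\xi)$ equals $2-2n$ or $-2-2n$, respectively. The form $q$ is even for all known types.

\section{Methods}\label{methods}

\subsection{The double point number}
For a line bundle $L$ on a projective manifold $X$ of dimension $m$ we set
\[
\delta(X,L):=(L^m)^2-\int_X(1+L)^{2m+1}\,c(T_X)^{-1}.
\]

\begin{thm}[Double point formula, {\cite{Hol75,PS76}, \cite[Section~9.3]{Ful98}}]\label{double}
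If $L$ is very ample, then $\delta(X,L)\geq0$ and the following conditions are equivalent.
\begin{enumerate}
\item $\delta(X,L)=0$.
\item $\dim\Sec(X,L)\leq2m$.
\item A subsystem of $|L|$ embeds $X$ into $\P^{2m}$.\qed
\end{enumerate}
\end{thm}

\subsection{Fujiki relations}
Let $X$ be an irreducible symplectic manifold of dimension $2n$. Its odd Chern classes vanish rationally.

\begin{thm}[Fujiki relations and Hitchin--Sawon formula, {\cite{Fuj87}, \cite[1.11]{Huy99}, \cite{HS01,NW03}}]\label{fujiki}
For every polynomial $\gamma\in H^{4k}(X,\Q)$ in the Chern classes there is a constant $C(\gamma)$, depending only on the deformation type, such that
\[
\int_X\gamma\,\alpha^{2n-2k}=C(\gamma)\,q(\alpha)^{n-k}\qquad\text{for all }\alpha\in H^2(X,\Q).
\]
Moreover, there is a multiple $\lambda$ of the form $q$ with
\begin{equation}\label{hs}
\int_X\mathrm{td}^{1/2}\,e^{\alpha}=\big(1+\lambda(\alpha)\big)^n\int_X\mathrm{td}^{1/2},
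\qquad
\mathrm{td}^{1/2}=1+\frac{c_2}{24}+\frac{7c_2^2-4c_4}{5760}+\cdots.
\end{equation}
\end{thm}

Write $c(T_X)^{-1}=1+s_2+s_4+\cdots$ and $s_0=1$. Expanding the definition of $\delta$ gives the following.

\begin{cor}[The double point polynomial]\label{poly}
We have $\delta(X,L)=\delta\big(q(L)\big)$ for the polynomial
\[
\delta(q)=C(1)^2q^{2n}-\sum_{k=0}^n\binom{4n+1}{2n-2k}C(s_{2k})\,q^{n-k},
\]
which depends only on the deformation type of $X$.\qed
\end{cor}

\subsection{Smoothing a projective model}

\begin{lem}[Smoothing lemma]\label{smoothing}
Let $X_0$ be a projective irreducible symplectic manifold of dimension $2n$ with $b_2\geq4$. Let $\pi\colon X_0\to\overline X$ be a birational morphism onto a normal variety, $\overline L$ a very ample line bundle on $\overline X$, and $L_0=\pi^*\overline L$. Then $(X_0,L_0)$ has a deformation $(X,L)$ with $L$ very ample. If $\dim\Sec(\overline X,\overline L)=4n+1$, then $\delta\big(q(L_0)\big)>0$.
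\end{lem}

\begin{proof}
By the local Torelli theorem there is a deformation $(\mathcal X,\mathcal L)$ of $(X_0,L_0)$ over a disc $\Delta$ such that all but countably many fibers $X_t$ have Picard number one \cite[1.14]{Huy99}. Kawamata--Viehweg vanishing gives $H^1(X_0,L_0)=0$. After shrinking $\Delta$, a basis of $H^0(X_0,L_0)$ therefore extends to $\mathcal X$ and defines a proper map $\Phi\colon\mathcal X\to\P^N\times\Delta$.

Let $t$ be the coordinate on $\Delta$. Left exactness of $\Phi_*$ gives an injection
\[
\Phi_*\O_{\mathcal X}/t\,\Phi_*\O_{\mathcal X}\hookrightarrow\pi_*\O_{X_0}=\O_{\overline X}.
\]
As $\overline X$ is embedded, $\O_{\P^N\times\Delta}$ surjects onto the right hand side, and hence onto the left hand side. By Nakayama's lemma, $\O_{\P^N\times\Delta}\to\Phi_*\O_{\mathcal X}$ is surjective after shrinking $\Delta$ again.

If $X_t$ has Picard number one, the big and globally generated line bundle $L_t$ is ample. Then $\Phi$ is finite near $X_t$, and the surjectivity makes it a closed embedding there. So $L_t$ is very ample.

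Finally, the secant variety has dimension $4n+1$ if and only if the sum map of two copies of the affine cone has rank $4n+2$ somewhere. If this holds for $t=0$, it holds for all small $t$. The last assertion now follows from Theorem~\ref{double} and Corollary~\ref{poly}.
\end{proof}

\section{Singular projective models}\label{models}

\subsection{Symmetric powers of K3 surfaces}
Let $H$ be very ample on a K3 surface $S$ and put $V=H^0(S,H)$. We regard the points of $S$ as linear forms on $V$, up to scalars. Multiplication of linear forms defines a closed embedding of $S^{(n)}$ into the projective space of forms of degree $n$ on $V$ \cite[Chapter~4, Theorem~2.2]{GKZ94}. Its hyperplane bundle $\overline L$ pulls back to $\mu(H)$ on $S^{[n]}$.

\begin{pro}[Secants of symmetric powers]\label{symk3}
For $n\geq3$ we have $\dim\Sec(S^{(n)},\overline L)=4n+1$.
\end{pro}

\begin{proof}
Let $F=\ell_1\cdots\ell_n$ and $G=m_1\cdots m_n$ be general points of $S^{(n)}$. Any four of these $2n$ linear forms are independent, because $\dim V\geq4$. A common element of the two affine tangent spaces can be written as
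\[
P=\sum_ia_i\frac F{\ell_i}=\sum_jb_j\frac G{m_j}
\]
with linear forms $a_i,b_j$. The second expression shows that $P$ vanishes on $\{\ell_i=m_j=m_k=0\}$ for $j\neq k$. On this subspace $P$ equals $a_iF/\ell_i$, and $F/\ell_i$ is not identically zero there. Hence $a_i\in\langle\ell_i,m_j,m_k\rangle$. Intersecting over the three pairs $\{j,k\}\subset\{1,2,3\}$ gives $a_i\in\langle\ell_i\rangle$. So $P$ is a multiple of $F$. By symmetry it is a multiple of $G$, and thus $P=0$.
\end{proof}

\subsection{Singular Kummer varieties}
Let $A$ be an Abelian surface with $\NS(A)=\Z H$ and $H$ ample. Every positive even number occurs as $H^2$. Choose a general curve $D\in|H|$. It is integral. Its stabilizer in $A$ is trivial, since the finite group of translations preserving $H$ acts faithfully on $|H|$. In particular its Gauss map is not constant.

Let $\overline K_n\subset A^{(n+1)}$ be the normal variety of cycles with sum zero. By the theorem of the square we have a morphism
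\[
\psi\colon\overline K_n\to|(n+1)D|,\qquad\sum_i[a_i]\mapsto\sum_i(D+a_i).
\]
The line bundle $\overline L=\psi^*\O(1)$ pulls back to the class $\mu(H)$ on $K_n(A)$.

\begin{pro}[Embedding and secants of $\overline K_n$, cf.~\cite{ABGR25} for part~(1)]\label{symkum}
Let $n\geq2$.
\begin{enumerate}
\item\label{kum1} The morphism $\psi$ is a closed embedding.
\item\label{kum2} For $n\geq4$ we have $\dim\Sec(\overline K_n,\overline L)=4n+1$.
\end{enumerate}
\end{pro}

Let $\vartheta$ be a theta function on $\C^2$ defining $D$. We lift the points $a_i$ to $\C^2$, keeping their sum fixed. Then $\psi$ is given by $a\mapsto F_a(z)=\prod_i\vartheta(z-a_i)$.

\subsubsection*{Proof of \eqref{kum1}}
The translates of $D$ are integral and pairwise distinct, so $\psi$ is injective. Consider a cycle $\sum_jk_j[b_j]$ with distinct $b_j$, and write the points of a nearby cycle as $b_j+t_{j,i}$ with $t_{j,i}\in\C^2$. By the fundamental theorem on multisymmetric functions, the power sums $p_{j,\alpha}=\sum_it_{j,i}^\alpha$ with $1\leq|\alpha|\leq k_j$ generate the maximal ideal of this point. The power sums of higher degree lie in its square.

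Let $v$ be a Zariski tangent vector at this cycle. Taylor expansion of $\log F_a$ gives
\[
\frac{v(F_a)}{F_a}=\sum_j\sum_{1\leq|\alpha|\leq k_j}\frac{(-1)^{|\alpha|}}{\alpha!}\,v(p_{j,\alpha})\,\partial^\alpha\log\vartheta(z-b_j).
\]
If $d\psi(v)=0$, this function of $z$ is constant. Suppose that $v(p_{j,\alpha})\neq0$ for some $j$ and $\alpha$, and let $s$ be the largest such $|\alpha|$ for this $j$. At a general point of $D+b_j$, the coefficient of $\vartheta(z-b_j)^{-s}$ is a non-zero binary form of degree $s$ evaluated on $(\partial_1\vartheta,\partial_2\vartheta)$. It does not vanish, because the Gauss map is not constant. So the function has a pole, a contradiction. Hence $v=0$.

\subsubsection*{Proof of \eqref{kum2}}
At a reduced cycle $a=(a_0,\ldots,a_n)$ the affine tangent space is $F_a\cdot W_a$, where $W_a$ is spanned by $1$ and the functions
\[
g_{i,u}(z)=\partial_u\log\vartheta(z-a_i)-\partial_u\log\vartheta(z-a_0),\qquad1\leq i\leq n,\quad u\in\C^2.
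\]
It suffices to find two reduced cycles $a,b$ with the same sum and $F_aW_a\cap F_bW_b=0$, since a common translation makes the sum zero.

We take $b_0,\ldots,b_n$ on $-D$. Then all curves $D+b_j$ pass through $0$, and every element of $F_bW_b$ vanishes there to order at least $n$. So it is enough to find $a$ with $F_a(0)\neq0$ such that the $(n-1)$-jets at $0$ of the elements of $W_a$ span a space of dimension $2n+1$.

Let $\ell_1,\ldots,\ell_n$ be general linear forms on $\C^2$. There are smooth points $c_i$ of $\{\vartheta=0\}$ where $d\vartheta$ is proportional to $\ell_i$ and the Gauss map is unramified. Choose $u_i\neq0$ with $\ell_i(u_i)=0$ and $w_i$ with $\ell_i(w_i)=1$. Put
\[
a_i=-c_i-\varepsilon w_i\quad(1\leq i\leq n),\qquad a_0=\sum_{j=0}^nb_j-\sum_{i=1}^na_i.
\]
Sums of $n+1$ points of $-D$ fill $A$. So for a general choice of the $b_j$ we have $\vartheta(-a_0)\neq0$ at $\varepsilon=0$. For small $\varepsilon\neq0$ the cycle $a$ is reduced and $F_a(0)\neq0$.

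Substitute $z=\varepsilon x$ and let $\varepsilon\to0$. Uniformly near $x=0$ we get
\[
\varepsilon\,g_{i,w_i}(\varepsilon x)\to\frac1{1+\ell_i(x)},\qquad
g_{i,u_i}(\varepsilon x)\to\frac{h_i(w_i+x)}{1+\ell_i(x)}+\mathrm{const}.
\]
Here the linear form $h_i$ is a non-zero multiple of $\mathrm{Hess}_{c_i}\vartheta(u_i,\cdot)$. It satisfies $h_i(u_i)\neq0$, as the Gauss map is unramified at $c_i$. So $h_i$ and $\ell_i$ are independent. Together with $1$, the limits therefore span the same space as $1$ and the functions $m/(1+\ell_i)$, where $m$ runs over the linear forms.

Linear independence of jets is an open condition. It remains to show that $\sum_im_i/(1+\ell_i)$ vanishes to order $n$ only if all $m_i$ are zero. This vanishing means $\sum_im_i\ell_i^j=0$ for $0\leq j\leq n-2$. The functions $\ell\mapsto\ell(x)^{j+1}$ span the forms of degree $j+1$ on the dual plane. Hence $\sum_i\partial_{m_i}P(\ell_i)=0$ for every polynomial $P$ of degree at most $n-1$ on that plane. Lemma~\ref{gradients} in the appendix gives $m_i=0$ for all $i$.\qed

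\subsection{The second model of a Kummer fourfold}
Now let $A$ be the Jacobian of a smooth curve of genus two, embedded as a symmetric theta divisor $\Theta$. We write $\Theta_x=\Theta+x$ and let $\theta_x$ be an equation of this curve. For $c\in A$ the line bundle $M_c=\O_A(\Theta+\Theta_c)$ is globally generated and has four independent sections. It has the sections $\theta_x\theta_{c-x}$ for all $x\in A$.

For $Z\in A^{[3]}$ and $(y,c)\in A\times A$, let $s_Z(y,c)$ be the determinant of the evaluation map
\[
H^0(A,M_c)\longrightarrow H^0(M_c|_Z)\oplus M_c|_y
\]
of four-dimensional spaces. This defines a section $s$ of a line bundle on $A^{[3]}\times A\times A$. As $X_0=K_2(A)$ is simply connected, the restriction of this line bundle to $X_0\times(A\times A)$ has the form $L_0\boxtimes N$. Here $L_0$ is the determinant of the tautological bundle of $M_0$. Its class is $2\mu(\Theta)-\xi$, which has square $8-6=2$ and divisibility two.

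\begin{pro}[The model of divisibility two]\label{second}
The rule $Z\mapsto D_Z:=\{s_Z=0\}$ defines a morphism $\varphi\colon X_0\to|N|$ with $\varphi^*\O(1)=L_0$. In its Stein factorization $X_0\to\overline X\to|N|$, the first map is birational and the second is a closed embedding.
\end{pro}

For $x\in A$ let $R_x\subset X_0$ be the set of subschemes contained in $\Theta_x$. By Abel's theorem it is a complete linear system of degree three on $\Theta_x$, so $R_x\cong\P^1$. These curves are the fibers of a $\P^1$-bundle over $A$. Let $F\subset X_0$ be their union. We divide the proof into four steps.

\subsubsection*{Step 1: Subschemes outside $F$}
For $W\subset A$ of length two, let $T(W)\subset A$ be the scheme of points $x$ with $W\subset\Theta_x$. It is finite, because $\Theta$ has trivial stabilizer and non-constant Gauss map. It is the zero scheme of the section $x\mapsto\theta_x|_W$ of an extension of two translates of $\O_A(\Theta)$. So it has length $\Theta^2=2$.

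Let $Z\notin F$. We claim that $Z$ imposes independent conditions on $|M_c|$ for all but finitely many $c$. Choose subschemes $\{p\}=Z_1\subset Z_2\subset Z_3=Z$ of lengths $1,2,3$, and let $r_i$ be the support of $I_{Z_i}/I_{Z_{i+1}}$.

Suppose that every section of $M_c$ vanishing on $Z_1$ vanishes on $Z_2$. For almost all $x\in\Theta_p$ the section $\theta_x$ vanishes on $Z_1$ but not on $Z_2$. So $\theta_{c-x}(r_1)=0$ for these $x$. This gives $\Theta_p=\Theta_{c-r_1}$, that is $c=p+r_1$.

Suppose that every section vanishing on $Z_2$ vanishes on $Z$. Put $T=T(Z_2)$ and consider the family $\theta_x\theta_{c-x}$, for $x\in T$, as an element of $H^0(I_{Z_2}\otimes M_c)\otimes\O_T$. The image of $\theta_x$ in $(I_{Z_2}/I_Z)\otimes\O_T\cong\O_T$ is a unit, because $Z\notin F$. Hence $\theta_{c-x}(r_2)$ vanishes in $\O_T$, which means $T\subset\Theta_{c-r_2}$. As $T$ has length two, this holds for only finitely many $c$. The claim follows.

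Thus $H^1(I_Z\otimes M_c)=0$ outside a finite set of $c$, and $H^2(I_Z\otimes M_c)=0$ for all $c$. In other words, $I_Z\otimes M_0$ is M-regular. By \cite[Proposition~2.13]{PP03}, an M-regular sheaf is generated by the sections of its twists by sufficiently many general elements of $\Pic^0(A)$. For general $c$, the section $s_Z(\cdot,c)$ spans the line $H^0(I_Z\otimes M_c)$. We conclude that $s_Z\neq0$ and that the sections $s_Z(\cdot,c)$ cut out $Z$ as a scheme.

So $\varphi$ is defined and injective on $X_0\setminus F$. It is also unramified there. Indeed, let $\widetilde Z$ be a first order deformation of $Z$ with constant divisor $D_{\widetilde Z}$. The determinant $s_{\widetilde Z}$ vanishes on $\widetilde Z\times A$, so $\widetilde Z$ is contained in the constant deformation of $Z$. Having the same length, they are equal.

\subsubsection*{Step 2: The fibers of $\varphi$}
Let $Z\subset\Theta_x$. Locally in $c$, complete $f_0=\theta_x\theta_{c-x}$ to a basis $f_0,\ldots,f_3$ of $H^0(A,M_c)$. Then $f_1,f_2,f_3$ restrict to a basis of $H^0(M_c|_{\Theta_x})$, and
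\begin{equation}\label{product}
s_Z(y,c)=\theta_x(y)\,\theta_{c-x}(y)\,g_Z(c),
\end{equation}
where $g_Z(c)$ is, up to sign, the determinant of $H^0(M_c|_{\Theta_x})\to H^0(M_c|_Z)$. It vanishes exactly when $M_c|_{\Theta_x}\cong\O_{\Theta_x}(Z+r)$ for a point $r\in\Theta_x$. The map $c\mapsto M_c|_{\Theta_x}$ is an isomorphism $A\to\Pic^4(\Theta_x)$. So the zero set of $g_Z$ is an irreducible curve $\Gamma$, which we identify with $\Theta_x$ by $c\mapsto r$. It depends only on the linear equivalence class of $Z$.

In particular $s_Z\neq0$, so $\varphi$ is a morphism, and it is constant on $R_x$. The only component of $D_Z$ of the form $(\text{curve})\times A$ is $\Theta_x\times A$. For $Z\notin F$ there is no such component, by Step~1. Hence the fibers of $\varphi$ are the points of $X_0\setminus F$ and the curves $R_x$. It follows that $X_0\to\overline X$ is birational and $\overline X\to|N|$ is injective. It remains to show that the latter map is unramified at the image of each curve $R=R_x$.

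\subsubsection*{Step 3: A first order criterion}
Let $U$ be the tangent space of $|N|$ at $\varphi(R)$. The map $A\to|N|$, $x\mapsto\varphi(R_x)$, is an immersion: by \eqref{product}, a non-zero tangent vector moves the reduced component $\Theta_x\times A$ to first order. Let $U_0\subset U$ be its tangent plane. The family of curves $R_x$ and the differential of $\varphi$ give maps
\[
\O_R^2\longrightarrow N_{R/X_0}\longrightarrow U\otimes\O_R,
\]
whose composition is the inclusion of $U_0\otimes\O_R$. So the first map splits. As $K_{X_0}$ is trivial, we get $I_R/I_R^2\cong\O^2\oplus\O(2)$, a bundle with five independent sections.

Suppose that the spaces $d\varphi(T_ZX_0)$, for $Z\in R$, span a subspace of $U$ of dimension at least five. Then $U^*\to H^0(I_R/I_R^2)$ is surjective. Consequently $\mathrm{Sym}^kU^*\to H^0(I_R^k/I_R^{k+1})$ is surjective for all $k$. By the theorem on formal functions, the completed local ring of $|N|$ then surjects onto that of $\overline X$, as required.

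\subsubsection*{Step 4: The span has dimension at least five}
Consider the surface $B=\Theta_x\times\Gamma$ with coordinates $(y,r)\in\Theta_x\times\Theta_x$. For $Z\in R$ and $v\in T_ZA^{[3]}$, the derivative of $s$ along $v$ restricts to a section of $N|_B$. This section is zero if $v$ comes from a family of subschemes of translates of $\Theta$, because two factors in \eqref{product} vanish on $B$. In particular the restriction map $U\to H^0(B,N|_B)$ kills $U_0$. Moreover $T_ZA^{[3]}$ is the sum of $T_ZX_0$ and the directions of translation. It therefore suffices to show that the sections obtained from all $Z\in R$ and $v\in T_ZA^{[3]}$ span a space of dimension at least three.

Let $p\in\Theta_x$ be general. The member $Z=p+p_2+p_3$ of $R$ through $p$ is reduced. Move $p$ transversally to $\Theta_x$, keeping $p_2,p_3$ fixed. For $y\in\Theta_x$ the section $f_0$ vanishes at $p_2$, $p_3$ and $y$. So the resulting section on $B$ is, up to a unit,
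\[
h_p(y,r)=\theta_{c-x}(p)\cdot\det\big(f_i(p_2),f_i(p_3),f_i(y)\big)_{1\leq i\leq3}.
\]
The first factor vanishes on all of $\Gamma$ only if $\Gamma=\Theta_{p+x}$, which fails for general $p$. For $y\neq p_2,p_3$, the second factor vanishes if and only if $\O_{\Theta_x}(p+r-y)$ has a section. Hence $h_p\neq0$, and $h_p$ vanishes on the curves $\{y=p\}$ and $\{r=p'\}$, where $p'$ is the hyperelliptic conjugate of $p$.

Assume that the $h_p$ span a space of dimension at most two. A non-zero section vanishes on only finitely many curves $\{y=\mathrm{const}\}$. So for fixed $p$ and almost all $\tilde p$, the sections $h_p$ and $h_{\tilde p}$ form a basis of this space. Both vanish at $(p,\tilde p')$. These points are Zariski dense in $B$, so the space is zero. This contradiction proves Proposition~\ref{second}.\qed

\section{Proofs of the main results}\label{proofs}

\subsection{Fourfolds of arbitrary deformation type}

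\begin{proof}[Proof of Theorem~\ref{four}]
Let $L=\O_X(1)$ and put $d=L^4$, $\gamma=c_2L^2$ and $e=c_4$. The equality $\chi(\O_X)=3$ reads $3c_2^2-e=2160$. Formula~\eqref{hs} gives
\begin{equation}\label{hsfour}
\frac{\gamma^2}{d}=\frac{7c_2^2-4e}{15}=336-\frac e9.
\end{equation}
Hence $c_2^2-e=6\gamma^2/d-1296$, and the double point number becomes
\begin{equation}\label{squares}
\delta(X,L)=d^2-126d+36\gamma-(c_2^2-e)=(d-36)^2-\frac{6(\gamma-3d)^2}{d}.
\end{equation}
It vanishes by Theorem~\ref{double}.

We recall the known restrictions on the Betti numbers. Salamon's relation \cite{Sal96} gives $e=48+12b_2-3b_3$. By Guan \cite{Gua01}, we have $b_3\leq68$, and either $3\leq b_2\leq7$ or $(b_2,b_3)\in\{(8,0),(23,0)\}$. In particular $-120\leq e\leq324$.

\subsubsection*{Proof of \eqref{four1}}
Assume $d\neq36$ and put $t=(\gamma-3d)/(d-36)$. Equation~\eqref{squares} gives $d=6t^2$, so the rational number $t$ is an integer. Then $\gamma=6tw$ with the even integer $w=t^2+3t-6$. Now \eqref{hsfour} gives
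\[
e=3024-54w^2.
\]
This is at least $1080$ for $|w|\leq6$ and at most $-432$ for $|w|\geq8$, a contradiction.

So $d=36$, and \eqref{squares} gives $\gamma=108$. It follows that $e=108$ and $c_2^2=756$. Finally $b_3=4(b_2-5)$, which leaves the three stated pairs.

\subsubsection*{Proof of \eqref{four2}}
If $X\subset\P^7$, the self-intersection formula gives $d^2=c_3(N_{X/\P^7})\cdot L=56d-8\gamma$. This would mean $1296=1152$. So $X$ spans $\P^8$. Kodaira vanishing and Riemann--Roch give $h^0(X,L)=(d+\gamma)/24+3=9$, so $X$ is linearly normal.
\end{proof}

\subsection{The two families of Kummer fourfolds}

\begin{proof}[Proof of Theorem~\ref{exist}]
The lattice of type $\Kum_2$ is the sum of three hyperbolic planes and $\langle-6\rangle$. A vector $\ell$ of square two is primitive and has divisibility $k\in\{1,2\}$. The class of $\ell/k$ in the discriminant group $\Z/6$ is determined by $k$.

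By Eichler's criterion \cite[Proposition~3.3]{GHS09}, two such vectors with the same $k$ differ by an orientation preserving isometry of determinant one that acts trivially on the discriminant group. Such isometries are monodromy operators \cite{Mar23}. Two polarized manifolds are deformation equivalent if a parallel transport operator matches their polarizations \cite[Corollary~7.4]{Mar11}. So for each $k$ the moduli space is connected. It is locally a finite quotient of a manifold of dimension $b_2-3=4$, and hence irreducible.

Let $A$ be a Jacobian of Picard number one. We apply Lemma~\ref{smoothing} to $K_2(A)$ twice. Proposition~\ref{symkum}\,\eqref{kum1} with $H=\Theta$ yields a very ample member with $k=1$. Proposition~\ref{second} yields one with $k=2$. Very ampleness is a Zariski open condition, and $h^0(X,L)=3\binom{q(L)/2+2}{2}=9$ by \cite{NW03}.
\end{proof}

\subsection{Polarizations of square two on type $\KK^{[n]}$}
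These polarizations are not covered by Proposition~\ref{symk3}. They come with an antisymplectic involution, which Flapan, Macr\`i, O'Grady and Sacc\`a study by degenerating to compactified Jacobians \cite{FMOS}. The following statement belongs to their circle of results. We give a proof by their method.

\begin{pro}[Square two is not very ample, cf.~\cite{FMOS}]\label{squaretwo}
Let $X$ be of type $\KK^{[n]}$ with $n\geq2$, and let $L$ be ample with $q(L)=2$. Then $L$ is not very ample.
\end{pro}

\begin{proof}
We use three known facts, see \cite[Sections~3 and~4]{Deb18}.
\begin{itemize}
\item The divisibility $k$ of $L$ is $1$ or $2$, the second case occurs only for $4\mid n$, and for each $k$ the polarized moduli space is connected \cite{Apo14}.
\item By the Torelli theorem \cite{Mar11}, there is an involution $\tau$ of $X$ acting on $H^2$ as $1$ on $L$ and as $-1$ on $L^\perp$.
\item A birational self-map of a projective manifold of type $\KK^{[n]}$ that acts trivially on $H^2$ is the identity.
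\end{itemize}

Assume that $L$ is very ample. Then $\tau$ acts non-trivially on $|L|$, so a lift of $\tau$ to $L$ has two non-zero eigenspaces in $H^0(X,L)$. The involution acts trivially on the deformation space of $(X,L)$ and hence deforms with it. By connectedness, both eigenspaces are non-zero for every polarized manifold of square two and divisibility $k$.

\subsubsection*{A special fiber}
Let $S$ be a K3 surface with $\Pic(S)=\Z H$ and $H^2=2n-2$. Consider the following Mukai vectors:
\[
\begin{array}{c|ccc}
 &v&\ell&e\\ \hline
k=1&(0,H,0)&(1,0,-1)&(1,0,1)\\
k=2&(0,H,n-1)&(2,H,\tfrac n2-1)&(2,H,\tfrac n2)
\end{array}
\]
The moduli space $X_0=M_S(v)$ is of type $\KK^{[n]}$, with $H^2(X_0,\Z)\cong v^\perp$ and Picard number two \cite{Yos01}. The support map $f\colon X_0\to|H|$ is a Lagrangian fibration whose general fiber is a Jacobian. Both $\ell$ and $e$ lie in $v^\perp$, with $\ell^2=2$ and $e^2=-2$. The divisibility of $\ell$ in $v^\perp$ is $k$. For $k=1$, pair it with $(0,0,1)$. For $k=2$, note that $\ell\equiv v$ modulo $2$.

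As $\ell$ has rank $k$, one of the classes $\pm\ell$ defines a line bundle $L_0$ that restricts to $k$ times the principal polarization on the general fiber. It lies in the positive cone. The sections of $L_0^{2/k}$ on that fiber map it two-to-one onto its Kummer variety. The covering involutions define a birational involution $j$ of $X_0$ over $|H|$. Every quotient of two sections of $L_0$ is invariant under $j$. As $j$ acts by $-1$ along the fibers, it changes the sign of the symplectic form.

By \cite[Theorem~12.3]{BM14}, the movable cone of $X_0$ lies on one side of $e^\perp$. So it contains only one of the two isotropic rays, namely that of $f^*\O(1)$. Every birational self-map therefore fixes $f^*\O(1)$ and acts trivially on the rank two lattice $\NS(X_0)$. If it is antisymplectic, it acts as $-1$ on the transcendental lattice. Hence $j$ is the only antisymplectic birational self-map of $X_0$.

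\subsubsection*{Passing to the limit}
Deform $(X_0,L_0)$ over a disc so that the very general fiber $X_t$ has Picard number one. Such a fiber is projective and $L_t$ is ample on it \cite{Huy99}. The direct image of the line bundle is a vector bundle on the disc. Its general fiber is $H^0(X_t,L_t)$, and its central fiber injects into $H^0(X_0,L_0)$. We can thus find very general points $t_i\to0$ and eigensections $s_i^\pm$ of the involutions $\tau_{t_i}$, with opposite eigenvalues, that converge to non-zero sections $s^\pm$ of $L_0$.

All $\tau_{t_i}$ act in the same way on $H^2$. By the proof of \cite[Theorem~4.3]{Huy99}, a subsequence of their graphs converges to a cycle on $X_0\times X_0$. It consists of the graph of a birational map $\tau_0$ and of components that dominate neither factor. The latter act as zero on $H^{2,0}$, so $\tau_0$ is antisymplectic. Thus $\tau_0=j$.

The identity
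\[
s_i^+(x)\,s_i^-(y)+s_i^-(x)\,s_i^+(y)=0
\]
holds on the graph of $\tau_{t_i}$. In the limit, the non-zero rational function $g=s^+/s^-$ satisfies $g\circ j=-g$. But $g$ is invariant under $j$, a contradiction.
\end{proof}

\subsection{The known deformation types}

\begin{proof}[Proof of Theorem~\ref{known}]
Put $q=q(L)$, a positive even integer. By Theorem~\ref{double} and Corollary~\ref{poly}, we have to show $\delta(q)\neq0$ outside the stated exception. We go through the types.

\subsubsection*{Fourfolds}
If $\delta(q)=0$, then Theorem~\ref{four} applies. It excludes the type $\KK^{[2]}$, which has $b_2=23$. For the type $\Kum_2$ it gives $9q^2=L^4=36$, so $q=2$.

\subsubsection*{Type $\KK^{[n]}$ with $n\geq3$}
Proposition~\ref{squaretwo} gives $q\geq4$. So there is a K3 surface $S$ with a very ample line bundle $H$ of degree $q$ \cite{SD74}. Proposition~\ref{symk3} and Lemma~\ref{smoothing}, applied to $S^{[n]}\to S^{(n)}$, give $\delta(q)>0$.

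\subsubsection*{Type $\Kum_n$ with $n\geq4$}
Take an Abelian surface $A$ with $\NS(A)=\Z H$ and $H^2=q$. Proposition~\ref{symkum} and Lemma~\ref{smoothing}, applied to $K_n(A)\to\overline K_n$, give $\delta(q)>0$.

\subsubsection*{Types $\Kum_3$ and $\OG_6$}
By Lemma~\ref{constants} in the appendix,
\[
\delta(q)=3600\,q^6-102960\,q^3+205920\,q^2-112320\,q+a,
\]
with $a=17088$ and $a=17280$, respectively. We get $\delta(2)=5760+a>0$. For $q\geq4$ the first term exceeds the absolute value of the second, and the third exceeds that of the fourth. So $\delta(q)>0$.

\subsubsection*{Type $\OG_{10}$}
By Lemma~\ref{constants}, the integers $C(s_{2k})$ are divisible by $5$ for $0\leq k\leq4$, while $C(s_{10})$ is not. Hence $\delta(q)\not\equiv0\pmod5$.
\end{proof}

\section*{Appendix}

We prove the interpolation statement used for Proposition~\ref{symkum} and record the Fujiki constants used in the last two cases above.

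\begin{lem}[Interpolation of gradients]\label{gradients}
Let $p_1,\ldots,p_n\in\C^2$ be general points, where $n\geq4$. Then the map $P\mapsto\big(dP(p_1),\ldots,dP(p_n)\big)$, from the polynomials of degree at most $n-1$ to $\C^{2n}$, is surjective.
\end{lem}

\begin{proof}
Surjectivity is an open condition on the points. For $n=4$ we take the critical points $(0,0)$, $(1,0)$, $(0,1)$, $(\frac13,\frac13)$ of $Q=xy(1-x-y)$. The conics through them are spanned by $Q_x$ and $Q_y$. So a cubic $P$ in the kernel satisfies $P_x=aQ_x+bQ_y$ and $P_y=cQ_x+dQ_y$. Comparing mixed derivatives gives
\[
(a-d)Q_{xy}+bQ_{yy}-cQ_{xx}=0.
\]
The polynomials $Q_{xy}=1-2x-2y$, $Q_{yy}=-2x$ and $Q_{xx}=-2y$ are independent. Hence the kernel is $\langle1,Q\rangle$ and the rank is $10-2=8$.

Assume the statement for $n$ points. The space $K$ of polynomials of degree at most $n$ that are critical at these points has dimension $\binom{n+2}2-2n>n+1$. We need the differentials of its elements to span $\C^2$ at a general point $p_{n+1}$. Otherwise the evaluation map $\C^2\to K^*$ has image of dimension at most one. A general line then dominates this image, so $K$ restricts injectively to that line. This gives $\dim K\leq n+1$, a contradiction.
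\end{proof}

\begin{lem}[Fujiki constants of Segre classes]\label{constants}
The constants $C(s_{2k})$ have the following values.
\[
\begin{array}{c|rrrrrr}
 &1&s_2&s_4&s_6&s_8&s_{10}\\ \hline
\Kum_3&60&-288&1440&-17088&&\\
\OG_6&60&-288&1440&-17280&&\\
\OG_{10}&945&-5040&18900&-71820&367920&-4848984
\end{array}
\]
\end{lem}

\begin{proof}
Inverting the total Chern class gives
\begin{align*}
s_2&=-c_2,\qquad s_4=c_2^2-c_4,\qquad s_6=-c_2^3+2c_2c_4-c_6,\\
s_8&=c_2^4-3c_2^2c_4+c_4^2+2c_2c_6-c_8,\\
s_{10}&=-c_2^5+4c_2^3c_4-3c_2c_4^2-3c_2^2c_6+2c_4c_6+2c_2c_8-c_{10}.
\end{align*}

Both sixfold types satisfy $\chi(L)=4\binom{q(L)/2+3}{3}$ \cite{NW03,RO20}. Comparing coefficients gives $C(1)=60$, $C(c_2)=288$ and $C(3c_2^2-c_4)=5280$. The first two values and \eqref{hs} give $C(7c_2^2-4c_4)=11520$. So $C(c_2^2)=1920$ and $C(c_4)=480$. The Chern numbers $(c_2^3,c_2c_4,c_6)$ are $(30208,6784,448)$ for $\Kum_3$ \cite{NW02} and $(30720,7680,1920)$ for $\OG_6$ \cite{MRS18}.

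For $\OG_{10}$ we have $C(1)=945$, and the remaining constants were determined by Beckmann and Song \cite{BS22}:
\[
\begin{array}{lr@{\qquad}lr@{\qquad}lr}
c_2&5040&c_2^4&3538080&c_2^3c_4&53071200\\
c_2^2&32400&c_2^2c_4&1474200&c_2c_4^2&22113000\\
c_4&13500&c_4^2&614250&c_2^2c_6&12383280\\
c_2^3&272160&c_2c_6&343980&c_4c_6&5159700\\
c_2c_4&113400&c_8&49770&c_2c_8&1791720\\
c_6&26460&c_2^5&127370880&c_{10}&176904
\end{array}
\]
Substituting these values gives the table.
\end{proof}

\end{document}
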